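\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bA{\mathbb{A}}
\newcommand\bC{\mathbb{C}}
\newcommand\bV{\mathbb{V}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\frg{\mathfrak{g}}
\newcommand\vb{{\vec\beta}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\sHom{\mathcal{H}om}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
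\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Strange duality for $G_2$ and $F_4$ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the theta function of $E_8$-bundles gives a perfect duality between the level one Verlinde spaces of $G_2$ and $F_4$ for every family of smooth pointed curves over a locally noetherian scheme. No characteristic is excluded, and the dimensions are always the complex Verlinde numbers. The same holds for every level one dual pair in $E_8$. The parabolic duality is obtained as a pull back along a morphism of moduli stacks.
\end{abstract}
\maketitle

\section{Introduction}
Let $X\to S$ be a smooth projective family of geometrically connected curves of genus $g$. All base schemes in this paper are locally noetherian. For a split, simple, simply connected group $H$, let $\cM_H$ be the stack of $H$-bundles on $X$. By Faltings \cite{Fa1} it carries a line bundle of level one, whose direct image on $S$ we denote by $\bV_H$. The sheaf $\bV_{E_8}$ is invertible (see \cite{So, Fa2}, or Proposition \ref{theta} and Lemma \ref{free}), and we call a local generator $\theta$ the theta function.

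For $S=\operatorname{Spec}\bC$, Mukhopadhyay \cite{Muk} proved that the pull back of $\theta$ along $G_2\times F_4\to E_8$ makes $\bV_{G_2}$ and $\bV_{F_4}$ dual to each other. This homomorphism has a model over $\bZ$ (Section \ref{model}), and we show that the duality holds over $\bZ$ as well. Put
$$F(g,n)=\Big(\frac{5+\sqrt5}{2}\Big)^{g-1}\Big(\frac{1+\sqrt5}{2}\Big)^n+\Big(\frac{5-\sqrt5}{2}\Big)^{g-1}\Big(\frac{1-\sqrt5}{2}\Big)^n.$$

\begin{theorem}\label{main1}
For every $X\to S$, the sheaves $\bV_{G_2}$ and $\bV_{F_4}$ are locally free of rank $F(g,0)$ and commute with base change. The pull back of $\theta$ induces an isomorphism
$$\bV_{E_8}\otimes\bV_{G_2}^{\vee}\xrightarrow{\ \sim\ }\bV_{F_4}.$$
In particular, strange duality for $G_2$ and $F_4$ holds on every smooth curve in every characteristic.
\end{theorem}

Over $\bC$, strange duality for vector bundles is due to Belkale \cite{Be1, Be2} and Marian--Oprea \cite{MO}. Boysal--Pauly \cite{BP} proved it for the pairs $(\SL_2,E_7)$, $(\SL_3,E_6)$, $(\SL_5,\SL_5)$ and $(\Spin_8,\Spin_8)$ in $E_8$. In positive characteristic, the closest earlier work is Faltings' study \cite{Fa2} of level one theta functions for simply laced groups. Griffin \cite{Gr} constructs sheaves of conformal blocks for vertex algebras in any characteristic and raises the question of their local freeness.

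\begin{remark}
The proof in \cite{Muk} treats curves near the boundary of the moduli space, and reaches the others by the KZ/Hitchin connection. For $G_2$ and $F_4$ this connection has denominators $5$ and $10$. Even where it exists in characteristic $p$, a horizontal map need not have constant rank, as multiplication by $x^p$ shows. Our argument works on one curve at a time, with no connection and no degeneration.
\end{remark}

Theorem \ref{main1} is a special case of a parabolic statement for all \emph{level one dual pairs} $(G,G')$ in $E_8$ (Definition \ref{pair}). Besides $(G_2,F_4)$ and the pairs of \cite{BP}, these include
$$(\SL_4,\Spin_{10}),\quad(\Spin_5,\Spin_{11}),\quad(\Spin_7,\Spin_9),\quad(\SL_2\times G_2,\operatorname{Sp}_6).$$
Fix disjoint sections $p_1,\dots,p_n$ of $X$, and let $\cP_G$ be the stack of $G$-bundles with a Borel reduction at each $p_i$. Suppose that each $\cH_{\lambda_i}\otimes\cH_{\lambda'_i}$ occurs in the branching of the basic representation of $\widehat{\mathfrak e}_8$ to $\widehat\frg\oplus\widehat\frg'$. In Section \ref{conformal} we attach to it an \emph{admissible} vector $\beta_i$ of the $E_8$ lattice, and we construct a morphism
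$$\Phi:\cP_G\times_S\cP_{G'}\to\cM_{E_8}$$
by Hecke modifications of type $\beta_i$ at $p_i$. The level one bundle pulls back to a product $\cL_\vb\boxtimes\cL'_\vb$ of level one bundles with weights $\lambda_i$ and $\lambda_i'$. Let $\bV_\vb$ and $\bV'_\vb$ be their direct images on $S$.

\begin{theorem}\label{main2}
Let $(G,G')$ be a level one dual pair in $E_8$, let $g,n\geq0$, and let $\beta_1,\dots,\beta_n$ be admissible. Then $\bV_\vb$ and $\bV'_\vb$ are locally free, commute with base change, and have the rank given by the Verlinde formula. The section $\Phi^*\theta$ induces an isomorphism
$$\bV_{E_8}\otimes\bV_\vb^{\vee}\xrightarrow{\ \sim\ }\bV'_\vb.$$
Over $\bC$ this is the rank-level duality map of conformal blocks.
\end{theorem}

\begin{remark}
For $(G_2,F_4)$ with weights $(\omega_1,\omega_4)$ at every point, the rank is $F(g,n)$, and the case $S=\operatorname{Spec}\bC$ is \cite[Theorem 1.3]{Muk}. The morphism $\Phi$ gives the geometric description of the parabolic duality left open in \cite[Remark 1.4]{Muk}. Smoothness of the curves cannot be dropped: already over $\bC$, the duality map degenerates on nodal curves \cite[Section 6]{Muk}.
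\end{remark}

In Section \ref{reductions} we show that a level one section is determined by its restriction to the Levi subgroup of the short simple roots. For simply laced groups this subgroup is the torus, and the statement is a geometric form of the Frenkel--Kac construction \cite{FK, Fa2, Zh}. The simply laced cases of Theorem \ref{main2} are a short step from there. For the other types, compare the vertex operators of \cite{GNOS}, and the relation between $G_2$ at level one and $\SL_2$ at level three found by Gr\'egoire--Pauly \cite{GP} over $\bC$.

For $G_2\times F_4$ the restriction leads to the tensor product $\SL_2\times\SL_3\to\SL_6$. We treat it in Section \ref{vector}, combining the orthogonality of theta functions on a finite Quot scheme, which is the key idea of \cite{Be1, MO}, with a trace argument. Section \ref{families} passes from fields to general bases.

\section{Notation and basic facts}\label{basic}
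Unless a base $S$ is mentioned, $X$ is a curve over an algebraically closed field $k$, with Jacobian $J$ and distinct points $p_1,\dots,p_n$.

\subsection{Moduli stacks}
For a connected reductive group $H$, the stacks $\cM_H$ and $\cP_H$ are smooth, and their components are indexed by the degree in $\pi_1(H)$ \cite{Ho}. For a torus $Z$ put $J_Z=J\otimes X_*(Z)$. A Poincar\'e bundle, normalised at a point of $X$, maps $J_Z$ to $\cM_Z$.

Let $T$ be a split maximal torus of $E_8$ and $\Gamma=X_*(T)$, with its even unimodular form. We identify roots with coroots. We use the following facts.
\begin{enumerate}
\item[(F1)] Let $H$ be simple and simply connected, and $S$ connected. The level, that is, the degree on the Schubert line of the affine Grassmannian, identifies $\Pic(\cM_H)/\Pic(S)$ with $\bZ$ \cite[Theorem 17]{Fa1}. Over $k$ the same holds for vector bundles with a given determinant, where $\det R\Gamma^{-1}$ has level one \cite[Proposition 4.2.3]{BH}.
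\item[(F2)] Let $\mathcal S$ be $\cM_H$ or $\cP_H$ with $H$ semisimple and simply connected, or a stack of vector bundles with flags and given determinant. By uniformization \cite{DS}, $\mathcal S$ is dominated by a product of Schubert varieties, which is projective and rational. Hence spaces of sections on $\mathcal S$ are finite dimensional, and functions and morphisms to abelian varieties are constant. By see-saw, a line bundle on the product of $\mathcal S$ and an abelian variety is an exterior product.
\item[(F3)] Let $\cL$ be the level one bundle on $\cM_{E_8}$. At a $T$-bundle of degree $d\in\Gamma$, the group $T$ acts on the fibre of $\cL$ by the character $\pm(d,\cdot)$. On the $J_T$-orbit of this bundle, $\cL$ is the principal polarization defined by the form of $\Gamma$.
\end{enumerate}
Fact (F3) follows from $\cL^{60}\simeq\det R\Gamma(\operatorname{ad})^{-1}$ and the identity $\sum_\alpha(\alpha,x)(\alpha,y)=60(x,y)$, summed over the roots.

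\subsection{Abelian varieties}
Let $A$ be an abelian variety, and $P_y$ the line bundle given by $y\in A^\vee$. A vector bundle $V$ on $A$ is $IT_0$ if $H^i(A,V\otimes P_y)=0$ for all $i>0$ and all $y$. Part (2) below is a common form of the duality for complementary abelian subvarieties \cite{BNR} and of continuous global generation \cite{PP}.

\begin{lemma}\label{fourier}
\begin{enumerate}
\item If $\pi^*V\simeq N^{\oplus m}$ for an isogeny $\pi$ and an ample line bundle $N$, then $V$ is $IT_0$.
\item Let $V$ be $IT_0$ and $B\subset A$ an abelian subvariety, possibly zero. As $y$ runs over any dense open subset of $B^\perp=(A/B)^\vee$, the images of $H^0(A,V\otimes P_y)\to H^0(B,V|_B)$ span the target.
\end{enumerate}
\end{lemma}
\begin{proof}
The Fourier--Mukai transform $V\mapsto\widehat V$ is an equivalence of derived categories in any characteristic \cite{Mu}, \cite[Chapter 11]{Po}.

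(1) The transform of $\pi^*V$ is $\pi^\vee_*\widehat V$, and it lies in degree zero. Since $\pi^\vee$ is finite, so does $\widehat V$. Now apply cohomology and base change.

(2) Put $b=\dim B$. By Serre duality, a nonzero linear form $\xi$ on $H^0(B,V|_B)$ is a nonzero morphism $V\to\cO_B[b]$. Its transform is a nonzero map of sheaves $\widehat V\to\cO_{B^\perp}$, which is therefore nonzero at a general $y\in B^\perp$. Its fibre at $y$ is the composite of $\xi$ with the restriction map.
\end{proof}

\subsection{Fixing the determinant}
Let $H$ be reductive, with derived group $D=\SL_r$ and maximal central torus $Z$. Let $\cB$ be a component of $\cP_H$ or $\cM_H$, with a base point $b_0$, and let $\cB_0$ be the fibre of $\cB\to\cM_{H/D}$ through $b_0$. Comparison with $b_0$ gives a map $\delta:\cB\to A=J_{H/D}$. Let $\pi:J_Z\to A$ be the natural isogeny. Functions on $\cB$ are constant, by (F2).

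\begin{lemma}\label{det}
Let $\mathcal N$ be a line bundle on $\cB$ on which $Z$ acts trivially, and let $N$ be its pull back to $J_Z$ by $z\mapsto zb_0$. Then
$$\pi^*\delta_*\mathcal N\simeq H^0(\cB_0,\mathcal N)\otimes N.$$
In particular, the fibre of $\delta_*\mathcal N$ at $0$ is $H^0(\cB_0,\mathcal N)$.
\end{lemma}
\begin{proof}
By bounding the instability of the associated projective bundle, we may remove a $J_Z$-stable closed substack of codimension at least two and assume that $\cB$ has finite type. The stack $\widetilde\cB=\cB\times_{\cM_{H/D}}A$ is an $H/D$-torsor over $\cB$. The direct image of $\mathcal N$ from $\widetilde\cB$ to $A$ is a sum over the characters of $H/D$. A nontrivial character is nontrivial on $Z$ and contributes zero, so this direct image is $\delta_*\mathcal N$. Twisting by $Z$-bundles identifies $\widetilde\cB\times_AJ_Z$ with $\cB_0\times J_Z$, where $\mathcal N$ becomes $\mathcal N|_{\cB_0}\boxtimes N$ by (F2). Flat base change gives the result.
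\end{proof}

\section{Conformal embeddings and dual pairs}\label{conformal}
For a simple Lie algebra put $c(\frg)=\dim\frg/(h^\vee+1)$, and extend $c$ additively.

\begin{definition}\label{pair}
A level one dual pair consists of simply connected semisimple subgroups $G,G'\subset E_8(\bC)$ such that $\frg$ and $\frg'$ are each other's centralizers in $\mathfrak e_8$, every simple factor has Dynkin index one, and the embedding is conformal: $c(\frg)+c(\frg')=8$.
\end{definition}

\subsection{The short simple roots}
Choose maximal tori $T_G,T_{G'}\subset T$ and Borel subgroups containing them. The cocharacter lattices $Q,Q'$ of these tori are primitive and mutually orthogonal in $\Gamma$. All roots of a simply laced factor are called long. The coroot of a long root has norm two, so it is a root of $E_8$, and its eigenspace of eigenvalue two in $\mathfrak e_8$ is a single root space. Hence the $\SL_2$ of a long root is a root $\SL_2$ of $E_8$.

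Let $M\subset G$ be the Levi subgroup of the short simple roots. Let $D$ be its derived group, $Z$ its maximal central torus, and $\Lambda=X_*(Z)$. Define $M',D',Z',\Lambda'$ in the same way. Let $K$ be the derived group of the centralizer of $ZZ'$ in $E_8$, with root lattice $R\subset\Gamma$. It is simply connected and contains $D$ and $D'$.

\begin{proposition}\label{structure}
\begin{enumerate}
\item Either $G$ and $G'$ are simply laced and $K=1$, or $D\times D'\to K$ is the tensor product $\SL_r\times\SL_s\to\SL_{rs}$, with $(r,s)=(2,2)$, $(2,3)$ or $(3,2)$.
\item In $\Gamma$ we have $\Lambda'^\perp=Q+R$ and $\Lambda^\perp=Q'+R$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\frg$ is simply laced, it is generated by root spaces of $\mathfrak e_8$. Its centralizer is then $T$-stable, hence simply laced. For such algebras $c$ is the rank, so $Q=\Lambda$ and $Q'=\Lambda'$ are orthogonal complements, and both assertions hold.

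Otherwise each of $G,G'$ has a factor which is not simply laced. We have
$$c(B_m)=m+\tfrac12,\quad c(G_2)=\tfrac{14}5,\quad c(C_3)=\tfrac{21}5,\quad c(F_4)=\tfrac{26}5,$$
and $c(C_m)\geq6$ for $m\geq4$. The sum of $c$ over these factors is an integer at most $8$. So there are exactly two of them: both have type $B$, or one is $G_2$ and the other is $C_3$ or $F_4$. Up to exchanging $G$ and $G'$, we get $D=\SL_2$ of index $s$ and $D'=\SL_s$ of index $2$, with $s=2$ or $3$ respectively. Also $\operatorname{rk}G+\operatorname{rk}G'=9-s$. Thus $ZZ'$ has rank $9-2s$, and $\operatorname{rk}K\leq2s-1$.

Indices add over the simple factors of $K$. A nontrivial irreducible representation of $\SL_2$ or $\SL_3$ has index at least four, unless it is the standard one or its dual. Suppose $s=2$. A factor $A_1$ or $A_2$ receives at most one of $D,D'$, with index one, while the total index is four. So $K=\SL_4$. Suppose $s=3$. If $D'$ mapped nontrivially to two factors, $K$ would have type $A_2A_2$, $A_2A_2A_1$ or $A_2A_3$, and no $\SL_2$ of index three could commute with $D'$. A factor $D_4$ or $D_5$ is impossible, since its vector representation would need four summands of dimension three. So $K=\SL_6$. In both cases the standard representation of $K$ has two $s$-dimensional summands under $D'$. As $D$ commutes with $D'$, they are isomorphic, and $D$ acts on the multiplicity space. This proves (1).

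Now $R\oplus\Lambda\oplus\Lambda'$ is an orthogonal sum of finite index in $\Gamma$. Let $q:\Gamma\to R^*/R\simeq\bZ/rs$ be induced by orthogonal projection. For $x\in\Lambda'^\perp$ and $y\in\Lambda^\perp$, the pairing of their projections to $R^*$ is the integer $(x,y)$. The discriminant form is nondegenerate, so
$$|q(\Lambda'^\perp)|\cdot|q(\Lambda^\perp)|\leq rs.$$
The coroot of the long simple root adjacent to the diagram of $D$ projects to minus a fundamental coweight of $D$. Under the identification of $R^*/R$ with the centre of $K$, its class generates the centre of $D$. Hence $|q(Q)|\geq r$, and likewise $|q(Q')|\geq s$. Since $Q\subset\Lambda'^\perp$ and $Q'\subset\Lambda^\perp$, it follows that $q(Q)=q(\Lambda'^\perp)$. So every element of $\Lambda'^\perp$ is congruent modulo $Q+R$ to an element of $\Gamma\cap\Lambda_{\mathbb Q}=\Lambda\subset Q$. The other equality is symmetric.
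\end{proof}

\subsection{The integral model}\label{model}
The weights of $\SL_r\times\SL_s$ on the tensor product are distinct, so $T\cap K$ is the diagonal torus. After conjugating by $T(\bC)$, we may assume that $D\times D'\to K$ is the standard tensor product in a Chevalley basis of $\mathfrak e_8$. We can then choose Chevalley generators of $\frg\oplus\frg'$ each of which is a signed sum of commuting root vectors from that basis. Their divided powers preserve the Chevalley lattice, which is therefore a representation of the split group scheme $G\times G'$ over $\bZ$ \cite[II.1.20]{Ja}. By flatness we get a homomorphism $G\times G'\to E_8$ over $\bZ$, with the same description as above on the tori, on $D\times D'$, and on the $\SL_2$ of each long simple root. We always use this model.

Let $T^+\subset T$ be the torus with cocharacter lattice $\Lambda'^\perp$, and put $M^+=KT^+$. Its derived group is $K$ and its maximal central torus is $Z$. By Proposition \ref{structure}(2), the map $M\to M^+$ induces an isomorphism
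\begin{equation}\label{ab}
M/D\simeq M^+/K,
\end{equation}
because on cocharacters it gives a surjection of lattices of equal rank.

\subsection{Branching rules}
Let $\cH$ be the basic representation of $\widehat{\mathfrak e}_8$ over $\bC$. The weight $\beta\in\Gamma$ first occurs in $\cH$ at energy $(\beta,\beta)/2$, on an extremal vector $v_\beta$. We call $\beta$ \emph{admissible} if $v_\beta$ is a highest weight vector for $\widehat\frg\oplus\widehat\frg'$.

\begin{lemma}
Every irreducible $\widehat\frg\oplus\widehat\frg'$-submodule of $\cH$ is isomorphic to the one generated by $v_\beta$ for some admissible $\beta$.
\end{lemma}
\begin{proof}
Since the embedding is conformal, the energy is also the Sugawara operator $L_0$ of $\frg\oplus\frg'$ \cite[Proposition 3.2]{KW}. For a weight $\mu$ of $\frg\oplus\frg'$, let $\Delta_\mu$ be the sum of $(\mu,\mu+2\rho)/2(h^\vee+1)$ over the simple factors. By \cite[Proposition 11.4(b)]{Kac}, a homogeneous vector of weight $\mu$ has energy at least $\Delta_\mu$, with equality exactly for highest weight vectors. Suppose $\mu$ is a highest weight in $\cH$. Some $\beta$ restricting to $\mu$ occurs at energy $\Delta_\mu$, so $v_\beta$ has weight $\mu$ and energy at most $\Delta_\mu$. Hence it is a highest weight vector.
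\end{proof}

For $(G_2,F_4)$ the admissible vectors are $0$ and the root which restricts to $(\omega_1,\omega_4)$ \cite[Propositions 3.3 and 3.4]{Muk}.

\subsection{Geometric description of the duality map}\label{map}
Let $[\beta]$ be the point $\beta(t)^{-1}$ of the affine Grassmannian of $E_8$. Over $\bC$, the embedding in $\mathbb P(\cH)$ sends it to $\bC v_\beta$. If $\beta$ is admissible, then $[\beta]$ is fixed by the Iwahori subgroup of $G\times G'$. By flatness this remains true over $\bZ$.

Given a point of $\cP_G\times_S\cP_{G'}$, trivialize it formally at each $p_i$, compatibly with the Borel reductions. Then modify the induced $E_8$-bundle at $p_i$ by $[\beta_i]$. The result is independent of the trivializations and of the local coordinates, and this defines $\Phi$. On torus bundles the modification adds $\sum\beta_i$ to the degree.

The source of $\Phi$ is a flag bundle over $\cM_G\times_S\cM_{G'}$. By (F1), applied to one simple factor at a time, every line bundle on it is an exterior product. We write
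$$\Phi^*\cL\simeq\cL_\vb\boxtimes\cL'_\vb,\qquad\Theta=\Phi^*\theta.$$

Over $\bC$, pulling back to the affine flag varieties at the $p_i$ identifies sections with conformal blocks \cite{LS}. (If $n=0$, add a point with $\beta=0$.) On these varieties $\Phi$ is given by the orbit maps $(\gamma,\gamma')\mapsto\gamma\gamma'[\beta_i]$. These are induced by the linear inclusions $\cH_{\lambda_i}\otimes\cH_{\lambda_i'}\subset\cH$ of the submodules generated by the $v_{\beta_i}$. So $\cL_\vb$ and $\cL'_\vb$ have level one and weights $\lambda_i$ and $\lambda'_i$, and $\Theta$ is the restriction of the $E_8$ conformal block to $\bigotimes_i\cH_{\lambda_i}\otimes\cH_{\lambda'_i}$. This proves the last assertion of Theorem \ref{main2}.

\section{The proof of Theorem \ref{main2}: Reductions over a field}\label{reductions}
\subsection{Restriction to a Levi subgroup}
\begin{proposition}\label{restrict}
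The following restriction maps are injective:
\begin{gather*}
H^0(\cP_G,\cL_\vb)\to H^0(\cP_M,\cL_\vb),\\
H^0(\cM_{E_8},\cL)\to H^0(\cM_T,\cL),\qquad H^0(\cM_{M^+},\cL)\to H^0(\cM_{T^+},\cL).
\end{gather*}
\end{proposition}
\begin{proof}
In each case we have a group $H$ with maximal torus $T_H$ and a standard Levi subgroup $H_1$. The $\SL_2$ of each simple root outside $H_1$ is a root $\SL_2$ of $E_8$. Let $\alpha$ be such a root or its negative, and $u_\alpha$ its root homomorphism.

Let $\bA$ be the adeles of $k(X)$, let $k_x$ be the completion at $x$, and let $t_x$ be a uniformizer. Bundles are generically trivial, so the $k$-points of our stack are $H(k(X))\backslash H(\bA)/\mathbb K$. Here $\mathbb K=\prod\mathbb K_x$, where $\mathbb K_x$ is the Iwahori subgroup at a point carrying a flag, and $H(\widehat\cO_x)$ elsewhere. Let $\Sigma\subset H(\bA)$ be the zero set of a section.

\emph{Step 1. If $T_H(\bA)h\subset\Sigma$, then $u_\alpha(\bA)h\subset\Sigma$.}
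Choose an effective divisor $\mathfrak d$ containing the marked points and all $x$ with $h_x\notin H(\widehat\cO_x)$. Take it so large that $u_\alpha(a)h\in h\mathbb K$ for every integral adele $a$ vanishing on $\mathfrak d$. The double coset of $u_\alpha(a)h$ then depends only on the class of $a\in\bA$ in $H^1(X,\cO(-\mathfrak d))$. By Serre duality, this space is spanned by the classes of $t_x^{-1}$ with $x\notin\mathfrak d$. So we may assume $a=\sum_{j=1}^mc_jt_{x_j}^{-1}$, with distinct $x_j\notin\mathfrak d$.

The curve $c\mapsto u_\alpha(ct^{-1})$ in the affine Grassmannian extends to $\mathbb P^1$, with value $\alpha^\vee(t)^{-1}$ at infinity. Its image in the affine Grassmannian of $E_8$ is a translate of the Schubert line. Varying the $c_j$, we get a map from $(\mathbb P^1)^m$ to our stack, along which the line bundle pulls back to $\cO(1,\dots,1)$. The points of $\{0,\infty\}^m$ are represented by elements of $T_H(\bA)h$. A section of $\cO(1,\dots,1)$ which vanishes at these points is zero.

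\emph{Step 2. The set $\Omega=\{h: H_1(\bA)h\subset\Sigma\}$ is stable under left multiplication by $u_\alpha(k_x)$.}
Let $h\in\Omega$, $u\in u_\alpha(k_x)$ and $\nu\in H_1(\bA)$. The big cell shows that $H_1(k(X))$ is dense in $H_1(k_x)$. So to prove $\nu uh\in\Sigma$, we may assume that $\nu_x$ is close enough to $1$ to fix the coset $uh_x\mathbb K_x$. Let $\nu'$ be $\nu$ with its $x$-component replaced by $1$. Then $\nu uh\mathbb K=u\nu'h\mathbb K$, which lies in $\Sigma$ by Step 1 applied to $\nu'h$.

The groups $H_1(k_x)$ and $u_\alpha(k_x)$ generate $H(k_x)$. If the restriction of the section is zero, then $1\in\Omega$, so $\Omega$ contains every adele with finitely many nontrivial components. These represent all $k$-points, so the section is zero.
\end{proof}

\subsection{The theta function}
We need Faltings' theta function \cite{Fa2} in the following form.

\begin{proposition}\label{theta}
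For every $X\to S$ there is, \'etale locally on $S$, a section $\theta$ of $\cL$ which on each geometric fibre spans $H^0(\cM_{E_8},\cL)$ and has nonzero restriction to $J_T$.
\end{proposition}
\begin{proof}
By (F3), sections vanish on $T$-bundles of nonzero degree. So over a field, Proposition \ref{restrict} embeds $H^0(\cM_{E_8},\cL)$ in the line $H^0(J_T,\cL)$.

The stack of smooth pointed curves is smooth over $\bZ$. We may therefore assume that $S$ is connected and smooth over $\bZ$, that $X$ has a section, and that the invertible direct image of $\cL|_{J_T}$ has a generator $\vartheta$. In characteristic zero $h^0(\cM_{E_8},\cL)=1$ \cite{So}, so on the generic fibre there is a section $\theta$ restricting to $\vartheta$.

Consider a prime divisor of $S$ with local equation $\varpi$. Its preimage in the regular stack $\cM_{E_8}$ is a prime divisor. Let $m$ be the order of $\theta$ along it. Then $\varpi^{-m}\theta$ is nonzero on that divisor, so by injectivity $\varpi^{-m}\vartheta$ is regular and nonzero there. Hence $m=0$. Thus $\theta$ is regular everywhere and restricts to $\vartheta$.
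\end{proof}

The rest of this section and the next prove the following statement.

\begin{proposition}\label{span}
The sections $\Theta(\cdot,b')$, for $b'\in\cP_{G'}(k)$, span $H^0(\cP_G,\cL_\vb)$.
\end{proposition}

The roles of $G$ and $G'$ can be exchanged. So this says that $\Theta$ is a perfect tensor in $H^0(\cP_G,\cL_\vb)\otimes H^0(\cP_{G'},\cL'_\vb)$.

\subsection{Reduction to one component}
Put $\beta=\sum\beta_i$. Consider the component of $\cP_M$ which contains the $T_G$-bundles of degree $d\in Q$. By (F3), $Z$ acts there on $\cL_\vb$ by $\pm(d+\beta,\cdot)$, so all sections vanish unless $d+\beta\in\Lambda^\perp$. Since $\pi_1(M)$ embeds in $\Lambda^*$, at most one component satisfies this. By Proposition \ref{structure}(2), there is one exactly when $\beta\in Q+Q'+R$.

If there is none, then $H^0(\cP_G,\cL_\vb)=0$ by Proposition \ref{restrict}. Otherwise choose $d\in Q$ and $d'\in Q'$ with $d+d'+\beta\in R$. Let $\cB\subset\cP_M$ and $\cB'\subset\cP_{M'}$ be the corresponding components. By Proposition \ref{restrict}, it suffices to prove that
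\begin{equation}\label{goal}
\text{the sections $\Theta(\cdot,b')$, for $b'\in\cB'(k)$, span $H^0(\cB,\cL_\vb)$.}
\end{equation}

On $\cB\times\cB'$, the map $\Phi$ produces $KT$-bundles of degree zero. The induced $T/T^+$-bundle depends only on the $M'/D'$-bundle of $b'$. Since $Z'\to T/T^+$ is an isogeny, we can choose a $T_{G'}$-bundle $b_0'\in\cB'$ for which it is trivial. Choose also a $T_G$-bundle $b_0\in\cB$. Let $\cB^+$ be the degree zero component of $\cM_{M^+}$, with base point $\Phi(b_0,b_0')$. Define $\cB_0$, $\cB'_0$ and $\cB^+_0$ as in Lemma \ref{det}. Each $b'\in\cB_0'(k)$ gives a map
$$\Phi_{b'}:\cB\to\cB^+,\qquad\Phi_{b'}^*\cL\simeq\cL_\vb.$$
It commutes with twisting by $J_Z$. By \eqref{ab}, it is a map over the abelian variety $A=J_{M/D}=J_{M^+/K}$.

\subsection{Twisting by the centre of $M'$}
The group $M^+$ is generated by $K$ and the image of $M$. It therefore lies in the derived group of the centralizer of $Z'$ in $E_8$, which is semisimple and simply connected. By (F2), twisting by $z'\in J_{Z'}(k)$ does not change the isomorphism class of $\cL$ on $\cB^+$. So $\theta_{z'}(b)=\theta(z'b)$ is a section of $\cL$ on $\cB^+$, defined up to a scalar.

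\begin{lemma}\label{lattice}
The sections $\theta_{z'}$ span $H^0(\cB^+,\cL)$.
\end{lemma}
\begin{proof}
By Proposition \ref{restrict} and (F3), this space embeds in $H^0(J_{T^+},\cL)$. The image of $\theta_{z'}$ is the restriction of the translate by $z'$ of the nonzero section of $\cL$ on $J_T$. As $\Lambda'$ and $\Lambda'^\perp$ are orthogonal complements in the unimodular lattice $\Gamma$, the polarization identifies $J_{Z'}$ with $(J_{T^+})^\perp$. These restrictions span by Lemma \ref{fourier}(2).
\end{proof}

In the simply laced case $\Phi_{b_0'}$ is an isomorphism, and \eqref{goal} follows. From now on $K=\SL_{rs}$.

\subsection{Reduction to fixed determinants}
Put $U=H^0(\cB_0,\cL_\vb)$ and $U^+=H^0(\cB_0^+,\cL)$. In Section \ref{vector} we prove:

\begin{proposition}\label{fibre}
The subspaces $\Phi_{b'}^*U^+$, for $b'\in\cB_0'(k)$, span $U$.
\end{proposition}

Granting this, choose finitely many $b_j'$ such that $\psi:\bigoplus_jU^+\to U$ is onto. Consider the map of sheaves on $A$
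$$\textstyle\sum_j\Phi_{b_j'}^*:\bigoplus_j\delta_*\cL\to\delta_*\cL_\vb.$$
By Lemma \ref{det}, its pull back to $J_Z$ is $\psi\otimes\operatorname{id}_N$, and $N$ is ample by (F3). So the map is onto, and its kernel is $IT_0$ by Lemma \ref{fourier}(1). It is therefore onto on global sections. By Lemma \ref{lattice}, the space $H^0(\cB,\cL_\vb)$ is spanned by the sections $\Phi_{b_j'}^*\theta_{z'}=\Theta(\cdot,z'b_j')$. This proves \eqref{goal}, and with it Proposition \ref{span}.

\section{The case of vector bundles of ranks two and three}\label{vector}
\subsection{Parabolic homomorphisms}
Write $K=\SL(\operatorname{Hom}(k^r,k^s))$. The projective bundles induced by $b_0$ and $b_0'$ come from sums of line bundles. Twisting by these identifies $\cB_0$ and $\cB_0'$ with stacks of vector bundles $E$ and $F$, of ranks $r$ and $s$, with given determinants and full flags at the $p_i$. Likewise $\cB_0^+$ is a stack of bundles of rank $rs$ with given determinant.

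The map $\Phi$ sends $(E,F)$ to a modification $\sHom_\vb(E,F)$ of $\sHom(E,F)$ at the $p_i$. Its degree is divisible by $rs$, because $d+d'+\beta\in R$. After twisting $F$ by a fixed line bundle, we may assume that $\chi(\sHom_\vb(E,F))=0$.

At a marked point, choose local bases $e_a$ and $f_b$ adapted to the flags, and extend them by $e_{a+r}=te_a$ and $f_{b+s}=tf_b$. The modification is a lattice spanned by elementary homomorphisms, and it is stable under both Iwahori subgroups. Write $e_a\prec f_b$ if it contains $e_a\mapsto f_b$, and $f_b\prec e_a$ otherwise. By stability, $e_a\prec f_b$ implies $e_{a-1}\prec f_b$ and $e_a\prec f_{b+1}$. So $\prec$ interleaves the two sequences in a periodic word, with $r$ letters $e$ and $s$ letters $f$ in each period.

Choose a period. This replaces $E$ and $F$ by other members of the lattice chains defined by their flags. Give its letters increasing weights in $[0,1)$, with a denominator $\ell$ invertible in $k$. Then $\sHom_\vb(E,F)$ is the sheaf of parabolic homomorphisms. We regard parabolic bundles as vector bundles on the stack $\mathfrak X$ of $\ell$-th roots of the $p_i$ \cite{Bo}, so that $R\Gamma(\sHom_\vb(E,F))=\RHom_{\mathfrak X}(E,F)$. Degrees and determinants refer to the underlying bundles on $X$.

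Let $\cE$ and $\cF$ be the components of the stack of bundles on $\mathfrak X$ which contain our $E$ and $F$, now with varying determinant. They are smooth and irreducible. Put $\cE_0=\cB_0$ and $\cF_0=\cB_0'$. Let
$$\lambda(E,F)=\det\RHom_{\mathfrak X}(E,F)^{-1}.$$
Its canonical section $\tau(E,F)$ vanishes exactly where $\operatorname{Hom}_{\mathfrak X}(E,F)\neq0$. By (F1), $\cL_\vb|_{\cE_0}\simeq\lambda(\cdot,F)$.

Every point of $\cF$ has the form $F\otimes N$, with $F\in\cF_0$ and $N\in J$. The section $\tau(\cdot,F\otimes N)$ is the pull back under $\Phi_F$ of the canonical section of $\det R\Gamma(\cdot\otimes N)^{-1}$, which lies in $U^+$. So Proposition \ref{fibre} follows from the next two lemmas.

\subsection{Nonvanishing}
\begin{lemma}
Either $\tau$ is not identically zero on $\cE\times\cF$, or $\lambda$ has no nonzero sections on $\cE_0$ and none on $\cF_0$.
\end{lemma}
\begin{proof}
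Replacing $(E,F)$ by $(F^\vee,E^\vee)$ if necessary, assume $r=2$. Up to rotation the words are $eeff$ and $efef$ for $s=2$, and $eefff$ and $efeff$ for $s=3$. Choose the periods accordingly. The first word of each pair imposes no condition on a map $E\to F$. The second requires it to send a line $l_i\subset E_{p_i}$ into a hyperplane $h_i\subset F_{p_i}$. Let $I$ be the set of points of the second kind. Since $\chi=0$, we have $|I|\equiv s\deg E\pmod2$. Since $\chi=0$ also determines $\deg F$, we need not check $\deg F$ in the constructions below.

\emph{Case I: $\deg E$ is even, or $|I|\geq s$.}
Partition $I$ into $s$ sets $I_j$, possibly empty, with $|I_j|\equiv\deg E\pmod 2$. Take $F=\bigoplus N_j$, a sum of line bundles, and for $i\in I_j$ let $h_i$ be the sum of the summands other than $N_j$. Then
$$\sHom_\vb(E,F)=\textstyle\bigoplus_j\sHom(E_j,N_j),$$
where $E_j\supset E$ is the elementary modification along the $l_i$ with $i\in I_j$. Let $E$ be a sum of two line bundles whose degrees differ by at most one. Choose the $l_i$ along the summands so that each $E_j$ is a sum of two line bundles of equal degree. For general $N_j$ of the appropriate degree, $\sHom(E_j,N_j)$ has no cohomology.

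\emph{Case II: $\deg E$ is odd, $|I|=s-2$ and $g\geq1$.}
If $s=3$, assign the point of $I$ to a line bundle summand of $F$ as in Case I. By semicontinuity, this summand contributes no cohomology for general $E$. It remains to find, for general $E$, a bundle $F_2$ of rank two with $\RHom_X(E,F_2)=0$.

Twist so that $\chi(E^\vee)=1$. A general $E$ is stable, since a nonsplit extension of $\cO(x)$ by $\cO$ is stable. Also $h^0(E^\vee\otimes N)=1$ for general $N\in J$, since this holds for a sum of line bundles of degrees $g-1$ and $g$. The resulting maps $N^{-1}\to E^\vee$ cannot all factor through one line subbundle, for its degree would be at least $g$, contradicting stability. So two of them, for $N_1$ and $N_2$, are independent at some point $y$. Take for $F_2$ the kernel of a map $N_1\oplus N_2\to k(y)$ which is nonzero on both summands. Then $E^\vee\otimes F_2$ has no sections and has $\chi=0$.

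\emph{Case III: $\deg E$ is odd, $|I|=s-2$ and $g=0$.}
The line bundles and their sections are pulled back from the stacks which remember only the $l_i$ and $h_i$. Since $|I|\leq1$, the bundles $E=L_1\oplus L_2$ and $F$ split compatibly with these data. The contributions of $L_1$ and $L_2$ to $\chi$ differ by $s(\deg L_1-\deg L_2)\pm|I|\neq0$, so both are nonzero. A summand of $F$ which carries no condition contributes an odd number. Rescaling such a summand acts nontrivially on the fibre of $\lambda$. Scalars act trivially, so we can correct this automorphism to have determinant one. Hence all sections vanish.
\end{proof}

\subsection{The trace argument}
\begin{lemma}
If $\tau$ is not identically zero, then the sections $\tau(\cdot,F)$, for $F\in\cF(k)$, span $U$.
\end{lemma}
\begin{proof}
\emph{Step 1. A generically finite Quot scheme.}
Let $\cY$ be the component of the stack of bundles on $\mathfrak X$ containing the sums $E\oplus F$. Consider the stack of exact sequences
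$$0\to E'\to V\to F'\to0,\qquad E'\in\cE,\quad V\in\cY,$$
with $F'$ coherent. Since $\operatorname{Ext}^2$ vanishes on $\mathfrak X$, this stack is smooth over the smooth stack of pairs $(E',F')$. It is representable and proper over $\cY$, being closed in a product of relative Quot schemes, one for each step of the parabolic filtration. The locus where $F'\in\cF$ is a vector bundle stack over $\cE\times\cF$, hence irreducible. Let $\cQ$ be the connected component containing it, and $f:\cQ\to\cY$ the projection.

The relative tangent complex of $f$ is $\RHom(E',F')$, of rank zero. So $\omega_f=\lambda(E',F')$, and the Jacobian of $f$ is $\tau(E',F')$. By hypothesis $f$ is generically \'etale. Let $\cY^\circ$ be the dense open substack over which $f$ is finite \'etale and every $F'$ is locally free. It is stable under twisting by $J$, so there is a point $E_0\to V_0\to F_0$ of $\cQ$ with $V_0\in\cY^\circ$ and $E_0\in\cE_0$.

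Let $\cY_0$ be the stack of $V\in\cY$ with an isomorphism $\det V\simeq\det V_0$, and put $\cQ_0=\cQ\times_\cY\cY_0$. Both are smooth, because $V\mapsto\det V$ and $E'\mapsto\det E'$ are smooth maps. We now write $f$ for the map $\cQ_0\to\cY_0$.

\emph{Step 2. Line bundles.}
For families of bundles $W_1,W_2$ on $\mathfrak X$, and fixed bundles $\overline W_1,\overline W_2$ in the same components, we have
$$\lambda(W_1,W_2)\simeq\lambda(W_1,\overline W_2)\otimes\lambda(\overline W_1,W_2)\otimes\Big\langle\frac{\det W_1}{\det\overline W_1},\frac{\det W_2}{\det\overline W_2}\Big\rangle,$$
where the last factor is the Deligne pairing. For bundles on $X$ this is \cite[\S7]{De}. The parabolic conditions contribute determinants of spaces $\operatorname{Hom}(\operatorname{gr}W_1,\operatorname{gr}W_2)$ at the $p_i$. These are exterior products, so they affect both sides equally.

Let $\delta(E')=\det E'\otimes\det E_0^{-1}\in J$, and let $\Xi$ be the line bundle $N\mapsto\langle N,N\rangle^{-1}$ on $J$. It is isomorphic to $\det R\Gamma(N)^{-1}\otimes\det R\Gamma(N^{-1})^{-1}$, hence ample. Using $[F']=[V]-[E']$, and writing $E$ for the point of $\cE_0$, we obtain on $\cE_0\times\cQ_0$
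\begin{equation}\label{bundles}
\begin{aligned}
\lambda(E,F')&\simeq\lambda(E,F_0)\otimes\lambda(E_0,F'),\\
\omega_f&\simeq\lambda(E',F_0)\otimes\delta^*\Xi\otimes\lambda(E_0,F').
\end{aligned}
\end{equation}

\emph{Step 3. Every $\sigma\in U$ extends to a section $\widetilde\sigma$ of $\lambda(\cdot,F_0)\otimes\delta^*\Xi$ on $\cE$.}
Scalars act trivially on $\lambda(\cdot,F_0)$, and its pull back to $J$ by $N\mapsto E_0\otimes N$ is ample. By Lemmas \ref{det} and \ref{fourier}(1), the bundle $\delta_*\lambda(\cdot,F_0)$ is $IT_0$, with fibre $U$ at $0$. By Lemma \ref{fourier}(2) with $B=0$, the space $U$ is spanned by restrictions of sections of $\lambda(\cdot,F_0)\otimes\delta^*P_y$ with $y$ general. For such $y$, the bundle $\Xi\otimes P_y^{-1}$ is a general translate of $\Xi$, so it has a section not vanishing at $0$. Multiplying by these sections gives the claim.

\emph{Step 4. The trace.}
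By \eqref{bundles}, the product $\widetilde\sigma(E')\tau(E,F')$ is a section of $\lambda(\cdot,F_0)\boxtimes\omega_f$ on $\cE_0\times\cQ_0$. Since $f$ is a proper representable morphism of smooth stacks of equal dimension, there is a trace map $f_*\omega_f\to\cO$. Applying it gives a regular section $\Psi$ of $\lambda(\cdot,F_0)\boxtimes\cO$ on $\cE_0\times\cY_0$. For $V\in\cY^\circ$,
\begin{equation}\label{trace}
\Psi(E,V)=\sum_{(E',F')\in f^{-1}(V)}\frac{\widetilde\sigma(E')\,\tau(E,F')}{\tau(E',F')}.
\end{equation}
Functions on $\cY_0$ are constant by (F2). So $\Psi$ is independent of $V$, and is an element of $U$. Taking $V=V_0$ shows that it is a linear combination of sections $\tau(\cdot,F')$ with $F'\in\cF$.

Now let $\mathcal R$ be the stack of extensions $0\to E\to V\to F\to0$ with $E\in\cE_0$, $F\in\cF$ and $\det F\simeq\det F_0$. It is irreducible and smooth over $\cE_0$. Invertible functions on $\mathcal R$ are constant, by (F2), since its fibres over the pairs $(E,F)$ are covered by affine spaces. Evaluate \eqref{trace} on the nonempty open subset of $\mathcal R$ where $V\in\cY^\circ$.

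If $E'\neq E$ as subsheaves of $V$, then $E\to F'$ is nonzero, because $E$ and $E'$ have the same rank and parabolic degree. So $\tau(E,F')=0$. In the remaining term, $E'=E$, the two factors $\tau$ cancel. What is left is $\sigma(E)$ times an invertible function on $\mathcal R$, which comes from the isomorphisms \eqref{bundles}. Thus $\Psi=c\sigma$ on a dense open subset of $\cE_0$, with $c\in k^\times$. So $\sigma$ lies in the span of the $\tau(\cdot,F')$.
\end{proof}

This completes the proofs of Propositions \ref{fibre} and \ref{span}.

\section{Families of curves}\label{families}
\subsection{Equality of dimensions}
Let $k$ have characteristic $p>0$, and put $m=h^0(\cP_G,\cL_\vb)$. Since $\Theta$ is perfect, there are points $b_1,\dots,b_m$ and $b_1',\dots,b_m'$ for which the matrix $\Theta(b_i,b_j')$ is invertible. Lift the pointed curve to the Witt vectors of $k$, and lift these points by smoothness. The sections $\Theta(\cdot,b_j')$ are independent on the generic fibre.

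If they did not span, some nonzero section on the generic fibre would vanish at all the $b_i$. The total stack is regular and its special fibre is integral. So after multiplication by a power of $p$, this section would extend with nonzero reduction. The reduction would vanish at all the $b_i$, which is impossible. Thus $m$ equals the dimension in characteristic zero. By Section \ref{map}, this is the Verlinde number. For $(G_2,F_4)$ with weights $(\omega_1,\omega_4)$ it is $F(g,n)$ \cite[Section 4]{Muk}.

\subsection{Base change}
\begin{lemma}\label{free}
Let $\cP\to S$ be a smooth stack with a line bundle $\mathcal N$. Suppose that the sections $\sigma_1,\dots,\sigma_m$ form a basis of $H^0$ on every geometric fibre. Then they freely generate the direct image of $\mathcal N$, and the same holds after any base change.
\end{lemma}
\begin{proof}
\'Etale locally, choose sections $b_i$ of $\cP\to S$ with $\det\sigma_j(b_i)$ invertible. It suffices to show that a section of $\mathcal N$ vanishing along all the $b_i$ is zero. This holds over residue fields by hypothesis. By flatness and induction on the length, it holds over artinian local bases. Krull's intersection theorem, applied on an atlas of $\cP$, gives the general case. The hypothesis is stable under base change.
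\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
The statements are \'etale local on $S$. By Proposition \ref{theta} and Lemma \ref{free}, we may assume that $\bV_{E_8}$ is freely generated by $\theta$. On every geometric fibre $\Theta$ is perfect, of the same rank $m$. So locally we can choose sections $b_1,\dots,b_m$ of $\cP_G$ and $b_1',\dots,b_m'$ of $\cP_{G'}$ for which the matrix $C=(\Theta(b_i,b_j'))$ is invertible.

The sections $\Theta(\cdot,b_j')$ form a basis on every fibre. So do the sections $\Theta(b_i,\cdot)$, and so do their exterior products. By Lemma \ref{free}, the sheaves $\bV_\vb$ and $\bV'_\vb$ are free and commute with base change, and the direct image of $\cL_\vb\boxtimes\cL'_\vb$ is their tensor product. Evaluating at the points $(b_i,b_j')$ gives
$$\Theta=\sum_{i,j}(C^{-1})_{ji}\,\Theta(\cdot,b_j')\otimes\Theta(b_i,\cdot).$$
This tensor is perfect, which proves Theorem \ref{main2}. Theorem \ref{main1} is the case $(G,G')=(G_2,F_4)$, $n=0$.
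\end{proof}

\end{document}
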